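# Correlation Diversity in the Massive MIMO Uplink: Capacity Scaling, Pilot Sharing, and a Square-Root Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the users of a massive MIMO uplink have different spatial correlation matrices, the base station can separate users that share a pilot. This is known to make the rates unbounded when the number of antennas $N$ grows and the number of users $K$ is fixed. How large the sum capacity becomes when both grow, with coherence time $T$ and no channel state information, has remained open. This paper answers the question for correlation matrices of bounded condition number. For every such family we determine the sum capacity within a logarithmic factor, in terms of how well a low-dimensional linear space approximates the matrices. We then determine the largest sum capacity over all such families within a constant factor. For $2\le T\le\min\{K,N\}$ and power $P\ge1$, it is of order
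$$K\log\Big(1+\frac{\sqrt{NT}}{K}\Big)+\sqrt{N\log^+\frac{K}{\sqrt N}}+T\log(KP).$$
Independent gain variations across the array attain this order. Up to logarithmic factors, correlation diversity thus raises the number of streams from $T$ to $\sqrt{NT}$, and no code does better. Two other array models are shown to give $T$ and $N^{1/3}T^{2/3}$.

## I. Introduction

The number of users that a receiver can separate is limited by the time available to learn their channels. For independent Rayleigh fading that stays constant over $T$ symbols, Zheng and Tse [1] showed that the degrees of freedom never exceed $T/4$, however many antennas are deployed. Marzetta [2] found a related effect in massive MIMO: users that share a pilot contaminate each other's estimates, and their rates saturate as $N$ grows. Lozano *et al.* [3] traced a ceiling in cooperative networks to the same uncertainty. Noncoherent energy detection yields rates of order $\log N$ [4].

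Spatial correlation loosens this limit when it differs from user to user. Users with disjoint correlation eigenspaces can share pilots [5], [6]. Zhang, Ngo, Yang and Nosratinia [7] extended this *correlation diversity* to overlapping eigenspaces in the downlink. They split the eigenspaces into common and private parts, train each common part once, and let the private parts share pilot slots. Exact degrees of freedom are also known for generic low-rank temporal correlation [8] and for spatially sparse channels [9]. All these gains rest on rank deficiency. If the correlation matrices have full rank, the eigenspaces coincide and have no private parts.

Björnson, Hoydis and Sanguinetti [10] showed that a gain survives at full rank. If the matrices of pilot-sharing users are asymptotically linearly independent, every rate grows without bound with $N$. Neumann *et al.* [11] obtained this behavior with a bilinear equalizer; see also the survey [12]. These results are lower bounds for a fixed number of users, and they give growth of order $\log N$. The coherent upper bound permits linear growth in $N$ when $K$ grows as well. To our knowledge, no converse has shown how much of this gap correlation diversity can fill.

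This paper resolves the question by applying the common/private split of [7] to the correlation matrices themselves, viewed as vectors in the space of Hermitian matrices. The common part is a linear space of matrices, and a user's private part is its component orthogonal to that space. The same split gives both a scheme and a converse. Our contributions are the following.

1. For every well-conditioned family of correlation matrices and all $N,K,T$, we find the sum capacity within one logarithmic factor (Theorem 1). A greedy pilot assignment attains the lower bound. The upper bound holds for all codes, even if the users cooperate.
2. We find the largest sum capacity over all such families within a constant factor, uniformly in $N,K,T,P$ in the range stated in the abstract (Theorem 2).
3. We evaluate two further array models. Exponential correlation gives only a polylogarithmic gain (Corollary 1). Overlapping angular sectors on a diffuse background give $N^{1/3}T^{2/3}$ (Corollary 2).

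Several tools come from earlier work. The detection statistic is the bilinear equalizer of [11], and greedy selection is a known way to approach Kolmogorov widths [13]. The converse combines the covering bound of Yang and Barron [14], Maurey's sampling method [15], sampling by leverage [16], and unbiased random rounding [17].

*Notation:* $\|A\|$ and $\|A\|_F$ are the operator and Frobenius norms. For $N\times N$ matrices, $|A|=N^{-1/2}\|A\|_F$, and $\operatorname{dist}$ refers to this norm. Spans of Hermitian matrices are over the reals. Logarithms are natural, and $\log^+x=\max\{\log x,0\}$. The letters $c,c'$ denote positive constants that may change from line to line. They are absolute unless stated otherwise.

## II. System Model

A base station with $N$ antennas receives $K$ single-antenna users. In a block of $T$ symbols, user $k$ sends $x_k\in\mathbb C^T$, and the base station observes
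$$Y=\sum_{k=1}^K h_kx_k^{\mathsf T}+W\in\mathbb C^{N\times T}.$$
The entries of $W$ are i.i.d. $\mathcal{CN}(0,1)$. Each user satisfies $\mathbb E\|x_k\|^2\le PT$, where $P\ge1$. We write $X=(x_1,\dots,x_K)$ and $\tau=\min\{T,N\}$.

*1) Channel Correlation:* The vectors $h_k\sim\mathcal{CN}(0,R_k)$ are independent across users and blocks, and
$$I\preceq R_k\preceq\kappa I,\qquad k=1,\dots,K. \tag{1}$$
Thus $1\le|R_k|\le\kappa$. No other structure is assumed. Given $X$, the stacked output $y=\sum_kh_k\otimes x_k+w$ is zero-mean Gaussian with covariance
$$I_{NT}+\sum_kR_k\otimes x_kx_k^{\mathsf H}. \tag{2}$$

*2) Channel Information Availability:* All terminals know the matrices $R_k$. None is given the realizations $h_k$.

*3) Sum Capacity:* The channel is a memoryless multiple-access channel from block to block. Its sum capacity is [18]
$$C=\frac1T\sup I(X;Y\mid Q).$$
The supremum is over time-sharing variables $Q$ and inputs that are independent given $Q$ and meet the power constraints.

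## III. Preliminaries and Useful Results

We use the standard fact that a ball of radius $r$ in an $n$-dimensional real normed space has an $\eta$-net of at most $(1+2r/\eta)^n$ points. The Hermitian $T\times T$ matrices have real dimension $T^2$.

**Lemma 1 (Description bound).** *Let $U$ be discrete, with $U-X-Y$ a Markov chain. For any distributions $\mathsf Q_u$,*
$$I(X;Y)\le H(U)+\mathbb E\,D(\mathsf P_{Y|X}\,\|\,\mathsf Q_U).$$
*Moreover, if the eigenvalues of $\Sigma$ and $\Sigma'$ lie in $[\frac12,\kappa]$, then*
$$D\big(\mathcal{CN}(0,\Sigma)\,\|\,\mathcal{CN}(0,\Sigma')\big)\le8\kappa\|\Sigma-\Sigma'\|_F^2 .$$

*Proof.* We have $I(X;Y)=I(U;Y)+I(X;Y|U)$. The first term is at most $H(U)$. The second is $\mathbb E\,D(\mathsf P_{Y|X}\|\mathsf P_{Y|U})$, which can only increase when $\mathsf Q_U$ replaces $\mathsf P_{Y|U}$.

For the second claim, let $\lambda_i$ be the eigenvalues of $\Sigma'^{-1/2}(\Sigma-\Sigma')\Sigma'^{-1/2}$. Then $1+\lambda_i\ge1/(2\kappa)$ and $\sum\lambda_i^2\le4\|\Sigma-\Sigma'\|_F^2$. The divergence is $\sum_i(\lambda_i-\log(1+\lambda_i))\le\sum_i\lambda_i^2/(1+\lambda_i)$. ∎

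**Lemma 2 (Bilinear forms).** *Let $a,b$ be jointly circularly symmetric Gaussian vectors, possibly equal, with covariances $\Sigma_a,\Sigma_b$. Then $\operatorname{Var}(a^{\mathsf H}Ab)\le\|\Sigma_a\|\|\Sigma_b\|\|A\|_F^2$.*

*Proof.* By the Gaussian fourth-moment formula, the variance is $\operatorname{tr}(A\Sigma_bA^{\mathsf H}\Sigma_a)$. ∎

**Lemma 3 (Uniform input).** *Let $s$ be uniform on $[-1,1]$ and $z=s+n$, where $n$ is real, $\mathbb E[sn]=0$ and $\mathbb En^2\le1/(3\rho)$. Then $I(s;z)\ge\frac1{24}\log(1+\rho)$.*

*Proof.* Linear estimation of $s$ has mean-square error at most $1/(3(1+\rho))$. The Gaussian maximum-entropy bound gives $I\ge\frac12\log(1+\rho)-\frac12\log(\pi e/6)$, which suffices for $\rho\ge3$. Pinsker's inequality gives $I\ge\frac12\mathbb E[(\mathbb E[s|z])^2]\ge\rho/(6(1+\rho))$, which suffices for $\rho<3$. ∎

**Lemma 4 (Random rounding).** *Let $v\in\mathbb C^T$ with $\|v\|\ge1$, and put $\nu=\lceil\|v\|\rceil$. There is a random matrix $V$ with*
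$$\mathbb EV=vv^{\mathsf H},\qquad\mathbb E\|V\|_F^2\le\|v\|^4+2 .$$
*It takes values in a set that depends only on $(T,\nu)$ and has at most $(c\nu)^{8T}$ elements.*

*Proof.* Round each of the $2T$ real coordinates of $v$, randomly and without bias, to a neighboring multiple of $1/(\nu\sqrt T)$. The result $v'$ has $\mathbb E\|v'-v\|^2\le1/(2\nu^2)$. Let $v''$ be an independent copy of $v'$, and put $V=v'v''^{\mathsf H}$. Then $\mathbb EV=vv^{\mathsf H}$ and
$$\mathbb E\|V\|_F^2\le\Big(\|v\|^2+\frac1{2\nu^2}\Big)^2\le\|v\|^4+2 .$$
The vector $\nu\sqrt T\,v'$ is an integer point of $\mathbb R^{2T}$ with norm at most $3\nu^2\sqrt T$. Unit cubes around such points lie in a ball of radius $4\nu^2\sqrt T$, whose volume is at most $(16\pi e\nu^4)^T$. This bounds the number of values of each of $v'$ and $v''$. ∎

**Lemma 5 (Worst-case noise [19]).** *Let $y=\bar Hx+n$, where $x\sim\mathcal{CN}(0,\rho I)$ is independent of $\bar H$. Suppose that, given $\bar H$, the vector $n$ has zero mean, is uncorrelated with $x$, and has covariance at most $2I$. Then $I(x;y|\bar H)\ge\mathbb E\log\det(I+\frac\rho2\bar H^{\mathsf H}\bar H)$.*

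## IV. Arbitrary Correlation Matrices: Capacity Analysis

**Definition 1.** The *diversity index* of $R_1,\dots,R_K$ is
$$\Psi=\inf_{\mathcal S,\ \delta\ge0}\Big\{\tau\dim\mathcal S+\#\{k:\operatorname{dist}(R_k,\mathcal S)>\delta\}+\delta\sqrt{N\tau}\Big\}, \tag{3}$$
where $\mathcal S$ ranges over the linear spaces of Hermitian $N\times N$ matrices.

Each dimension of the common part $\mathcal S$ is worth $\tau$ streams, and each user far from $\mathcal S$ is worth one. All remaining users together are worth $\delta\sqrt{N\tau}$, regardless of their number. The index satisfies
$$\min\{K,\tau\}\le\Psi\le\min\{K,\kappa\sqrt{N\tau}\}. \tag{4}$$
For the upper bound, take $\mathcal S=\{0\}$ with $\delta=0$ or $\delta=\kappa$. For the lower bound, the expression in (3) is at least $\tau$ if $\dim\mathcal S\ge1$ or $\delta\ge1$. In the remaining case all $K$ users are counted.

### A. Pilot Sharing

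Let $G=\max\{1,\lfloor\tau/2\rfloor\}$, so that $G\ge\tau/3$. A *schedule* is a list $k_1,\dots,k_m$ of distinct users. Positions that are congruent modulo $G$ form a *group*, and each group shares one pilot.

Let $A_i$ be the component of $R_{k_i}$ orthogonal to the matrices in the earlier positions of its group. This is the private part of the user in position $i$. Put $\Delta_i=|A_i|$.

**Proposition 1.** *For every schedule,*
$$C\ge c\sum_{i=1}^m\log\Big(1+\frac{\Delta_i^2N\tau}{\kappa^2\,m\max\{m,\tau\}}\Big). \tag{5}$$

*Proof.* Unscheduled users are silent. All data symbols $s_i(t)$ are independent and uniform on $[-1,1]$.

Suppose first that $T\ge2$. In slot $g\le G$, the members of group $g$ send $\sqrt G$ and all other users are silent. In each of the remaining $T-G\ge T/2$ slots, user $k_i$ sends $s_i(t)$. The average power is at most one.

Let $y(t)$ denote column $t$ of $Y$. For position $i$ in group $g$ and a data slot $t$, form
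$$z=G^{-1/2}\operatorname{Re}\big(y(g)^{\mathsf H}A_i\,y(t)\big).$$
Given the data, its mean is $\sum_js_j(t)\operatorname{tr}(A_iR_{k_j})$, where $j$ runs over group $g$. The terms with $j<i$ vanish, and the term $j=i$ equals $N\Delta_i^2s_i(t)$.

A group has at most $\lceil m/G\rceil$ members. Hence the covariance of $y(g)$ has norm at most $1+\kappa(m+G)\le3\kappa\max\{m,\tau\}$. Given the data, the covariance of $y(t)$ has norm at most $2\kappa m$. By Lemma 2,
$$\operatorname{Var}(z\mid\text{data})\le6\kappa^2m\max\{m,\tau\}\,N\Delta_i^2/G .$$

Because the symbols are independent, the chain rule gives
$$I(X;Y)\ge\sum_{i,t}I\big(s_i(t);Y,(s_j(t))_{j>i}\big).$$
For each $i$ with $\Delta_i>0$, subtract the known terms $j>i$ from $z$ and divide by $N\Delta_i^2$. Lemma 3 then applies with
$$\rho=\frac{\Delta_i^2N\tau}{54\kappa^2m\max\{m,\tau\}} .$$
Since $\log(1+x/54)\ge\frac1{54}\log(1+x)$, this proves (5).

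If $T=1$, there is one group. Let user $k_i$ send $\sqrt{1+s_i}$, and use $z=y^{\mathsf H}A_iy$. Its conditional mean is a known constant plus $\sum_js_j\operatorname{tr}(A_iR_{k_j})$. Its conditional variance is at most $9\kappa^2m^2N\Delta_i^2$. The same argument applies. ∎

### B. Outer Bound

By (2), the output depends on the input only through a covariance matrix. Information is therefore limited by the cost of describing that matrix to the accuracy that one block can resolve. The common part is described once for all users, and the private parts are sampled.

**Proposition 2.** *Let $\mathcal S$ be a space of Hermitian matrices of dimension $d$, and let $\delta_k=\operatorname{dist}(R_k,\mathcal S)$. For all $\mu>0$ and $\theta\in(0,\frac12]$,*
$$\begin{aligned}TC\le{}&cT^2\log(2KPT)+c\kappa\,dT^2\log(2\kappa N)+2\theta K\\&+\max_\ell\sum_{k=1}^K\Big[c\Big(T+\frac{\kappa N}{\mu^2}\Big)\log(1+\mu\delta_k\ell_k)+\min\{1,\mu\delta_k\ell_k\}\log\frac1\theta\Big].\end{aligned} \tag{6}$$
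*The maximum is over $\ell\in[0,1]^K$ with $\sum_k\ell_k\le T$. The bound remains valid if the users cooperate.*

*Proof.* See Appendix A. ∎

### C. Sum Capacity

**Theorem 1.** *For all $N,K,T\ge1$, all $P\ge1$, and every family satisfying (1),*
$$c\,\kappa^{-2}\,\Psi\ \le\ C\ \le\ c'\kappa\,\Psi\log(2\kappa NKP).$$

**Remark 1.** Since the dependence on $\kappa$ is explicit, the theorem gives the growth exponent of $C$ even when $\kappa=N^{o(1)}$, provided $K$ and $P$ are polynomial in $N$. The scheme uses unit power, so the theorem also holds when the users have different powers in $[1,P]$. This covers unequal scalar path losses.

*Proof of Theorem 1.* We begin with the lower bound. If $\Psi\le\tau$, schedule any $m=\min\{K,G\}$ users. Each is alone in its group, so $\Delta_i\ge1$. Since $m\le N$, each term of (5) is at least $\log(1+\kappa^{-2})$. By (4), $m\ge\Psi/3$, and the bound follows.

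If $\Psi>\tau$, put
$$\delta=\frac{\Psi}{2\sqrt{N\tau}},\qquad m=\lceil\Psi/8\rceil\le\Psi .$$
Fill the positions $i=1,\dots,m$ in order. Let $\mathcal S_i$ be the span of the matrices already placed in the group of position $i$. Choose any unused user whose matrix is at distance more than $\delta$ from $\mathcal S_i$.

Such a user exists. Otherwise at most $i-1$ users would be that far from $\mathcal S_i$. Since $\dim\mathcal S_i\le(i-1)/G$ and $i-1<\Psi/8$, definition (3) would give
$$\Psi\le3(i-1)+(i-1)+\Psi/2<\Psi .$$
The resulting schedule has $\Delta_i>\delta$ for all $i$. Each term of (5) is then at least $\log(1+1/(4\kappa^2))$, which proves the lower bound.

For the upper bound, suppose first that $T\ge\min\{K,N\}$. Revealing the channels to the base station gives $C\le\min\{K,N\}\log(1+\kappa NKP)$. In this case $\min\{K,N\}=\min\{K,\tau\}\le\Psi$.

Otherwise $\tau=T\le\Psi$. Fix $\mathcal S$ and $\delta$, and let $J$ be the number of users with $\delta_k>\delta$. Apply (6) with $\mu=\sqrt{N/T}$ and $\theta=1/(2K)$. Since $\delta_k\le\kappa$, $\ell_k\le1$ and $\sum\ell_k\le T$,
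$$\sum_k\log(1+\mu\delta_k\ell_k)\le J\log(1+\kappa\sqrt N)+\delta\sqrt{NT},$$
$$\sum_k\min\{1,\mu\delta_k\ell_k\}\le J+\delta\sqrt{NT}.$$
Therefore
$$C\le c\kappa\big(T+T\dim\mathcal S+J+\delta\sqrt{NT}\big)\log(2\kappa NKP).$$
Taking the infimum over $\mathcal S$ and $\delta$ completes the proof. ∎

## V. The Largest Diversity Gain: Exact Order

If all users have the same matrix, then $\Psi\le T$. At the other extreme, (4) shows that $\Psi\le\kappa\sqrt{NT}$. We now determine the best possible sum capacity without the logarithmic gap of Theorem 1.

In the model of *independent gain variations*, $R_k=\operatorname{diag}(r_{k1},\dots,r_{kN})$. The entries $r_{kj}$ are i.i.d. on $[1,\kappa]$ with variance $\sigma^2>0$. They are drawn once and are known to all terminals. This is a bounded version of the model of large-scale fading variations over the array in [10].

**Theorem 2.** *Let $2\le T\le\min\{K,N\}$ and $P\ge1$, and define*
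$$F=K\log\Big(1+\frac{\sqrt{NT}}K\Big)+\sqrt{N\log^+\frac K{\sqrt N}}+T\log(KP). \tag{7}$$

1. *Every family satisfying (1) has $C\le cF$, where $c$ depends only on $\kappa$.*
2. *Under independent gain variations, $\mathbb EC\ge c'F$, where $c'$ depends only on $\kappa$ and $\sigma$.*

*In particular, for each $\kappa>1$, the supremum of $C$ over all families satisfying (1) is within a constant factor of $F$.*

*Proof.* See Appendix B. ∎

**Remark 2.** Each term of (7) corresponds to one signaling method.

- The first comes from pilot sharing. For fixed $K$ it grows as $\log N$, in agreement with [10], [11]. It saturates at $\sqrt{NT}$ once $K$ exceeds that value.
- The second comes from conveying information in the identities of a few active users. It matters only when $\log K$ exceeds $T$.
- The third comes from orthogonal pilots for $T/2$ users at a time. It is the only term that grows with power.

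**Remark 3.** For fixed $T\ge2$ and $P$, the best sum capacity has order $\sqrt N$ with $K=\lceil\sqrt N\rceil$ users, and order $\sqrt{N\log N}$ with $K=N$ users. With identical correlation matrices it is $O(\log N)$ in both cases.

## VI. Application to Array Models

Linear independence of the matrices, which suffices for fixed $K$, does not determine how the sum capacity grows. The next two models behave very differently from independent gain variations.

### A. Exponential Correlation

Fix $r\in(0,1)$ and put $\beta=(1+r)/(1-r)$. Let
$$[R_k]_{ij}=\beta\,r_k^{|i-j|}e^{\sqrt{-1}\,(i-j)\phi_k},\qquad0\le r_k\le r,$$
with arbitrary angles $\phi_k$. The symbol of this Toeplitz matrix is $\beta$ times a Poisson kernel, so (1) holds with $\kappa=\beta^2$. Exponential correlation is also among the models used in [10].

**Corollary 1.** *In this model, $C\le cT\log^2(2NKP)$, where $c$ depends only on $r$.*

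*Proof.* Let $\mathcal S$ consist of the Hermitian Toeplitz matrices that vanish for $|i-j|>L$. Then $\dim\mathcal S\le2L+1$, and
$$\operatorname{dist}(R_k,\mathcal S)^2\le\frac{2\beta^2r^{2L+2}}{1-r^2}.$$
With $L=\lceil\log N/(2\log(1/r))\rceil$, the right side is at most $c/N$. Hence $\Psi\le cT\log(2N)$, and Theorem 1 applies. ∎

### B. Overlapping Sectors on a Diffuse Background

Let $N$ be even and $K=N$, and index users and Fourier beams by $0,\dots,N-1$. The matrix $R_k$ is diagonal in the Fourier basis. Its eigenvalue is $2$ on beams $k,\dots,k+N/2-1$ (modulo $N$) and $1$ on the others. This adds diffuse scattering to partially overlapping eigenspaces of the kind studied in [7].

**Corollary 2.** *In this model, for $T\le N$,*
$$cN^{1/3}T^{2/3}\le C\le c'N^{1/3}T^{2/3}\log(2NP).$$

*Proof.* Divide the beams into $d=\lceil(N/T)^{1/3}\rceil$ intervals of length at most $2N/d$. Let $\mathcal S$ consist of the matrices that are diagonal in the Fourier basis and constant on each interval. Each $R_k$ is nonconstant on at most two intervals, so $\operatorname{dist}(R_k,\mathcal S)^2\le1/d$. Thus
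$$\Psi\le Td+\sqrt{NT/d}\le3N^{1/3}T^{2/3},$$
which gives the upper bound.

If $N<8T$, the lower bound follows from Theorem 1 and $\Psi\ge T$. Otherwise put $d=\lfloor(N/T)^{1/3}\rfloor$ and $b=\lfloor N/(4d)\rfloor$, so that $b\ge G$ and $b\ge N/(8d)$. For $0\le g<G$, let one group consist of the users $g+jb$, $j=0,\dots,d-1$, in this order. All these indices are distinct and below $N/4$.

For $j\ge1$, consider the beams from $g+(j-1)b+N/2$ to $N-1$. All earlier members of the group are constant there. User $g+jb$ has eigenvalue $2$ on $b$ of these beams, and eigenvalue $1$ on at least $b$ others. Its private part therefore has $\Delta^2\ge b/(2N)\ge1/(16d)$. For $j=0$ we have $\Delta\ge1$.

With $m=Gd$, every term of (5) is at least $\log(1+1/64)$. Hence $C\ge cGd\ge cN^{1/3}T^{2/3}$. ∎

## VII. Discussion and Conclusion

For well-conditioned correlation matrices, the sum capacity of the noncoherent massive MIMO uplink is governed by how well a common linear space approximates the matrices. Pilot sharing attains this capacity within a logarithmic factor for every such family. Up to logarithms, the number of streams in a heavily loaded system lies between $T$ and $\sqrt{NT}$, and three array models realize the two extremes and an intermediate value.

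The results have several limits. The gap in Theorem 1 is logarithmic, and we have removed it only for the extremal problem of Theorem 2. The lower bound in (1) is essential to the converse, since $N$ users with orthogonal rank-one matrices have a sum capacity linear in $N$. The schemes assume that the correlation matrices are known. The downlink, feedback within a coherence block, and powers below one are not treated.

## Appendix A: Proof of Proposition 2

Fix any joint distribution of $X$ with $\mathbb E\sum_k\|x_k\|^2\le KPT$. Since $I(X;Y|Q)\le I(X;Y)$, it suffices to bound $I(X;Y)$. We construct a randomized description $U=(U_1,U_2,U_3)$ of $X$ and apply Lemma 1.

*Step 1: Whitening.* Let $S=I_T+\sum_kx_kx_k^{\mathsf H}$ and $b=\lceil\operatorname{tr}S\rceil$. Approximate $S$ from a $\frac12$-net, in operator norm, of the Hermitian matrices of norm at most $b$. Adding $I/2$ to the net point gives a matrix $\hat S$ with
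$$S\preceq\hat S\preceq S+I\preceq2S .$$
Put $U_1=(b,\hat S)$. A positive integer variable satisfies $H(b)\le1+\log\mathbb Eb$, and here $\mathbb Eb\le3KPT$. By Jensen's inequality,
$$H(U_1)\le1+\log\mathbb Eb+T^2\log(1+4\mathbb Eb)\le cT^2\log(2KPT). \tag{8}$$

Let $u_k=\hat S^{-1/2}x_k$ and $\ell_k=\|u_k\|^2$. Then
$$\tfrac12I\preceq\hat S^{-1}+\sum_ku_ku_k^{\mathsf H}\preceq I .$$
In particular, $\ell_k\le1$ and $\sum_k\ell_k\le T$. Given $X$, the vector $(I_N\otimes\hat S^{-1/2})y$ has covariance
$$\Sigma=I_N\otimes\hat S^{-1}+\sum_kR_k\otimes u_ku_k^{\mathsf H}.$$
By (1), $\Sigma$ belongs to the closed convex set $\mathcal K$ of Hermitian matrices with eigenvalues in $[\frac12,\kappa]$.

*Step 2: The common part.* Let $B_1,\dots,B_d$ be a basis of $\mathcal S$ that is orthonormal for $|\cdot|$. Write
$$R_k=\sum_a\gamma_{ka}B_a+D_k,$$
where $D_k$ is orthogonal to $\mathcal S$. Then $|D_k|=\delta_k$, and the real numbers $\gamma_{ka}$ lie in $[-\kappa,\kappa]$. With $M_a=\sum_k\gamma_{ka}u_ku_k^{\mathsf H}$,
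$$\Sigma=I_N\otimes\hat S^{-1}+\sum_aB_a\otimes M_a+\sum_kD_k\otimes u_ku_k^{\mathsf H}. \tag{9}$$

Each $M_a$ has norm at most $\kappa$. Replace it by a point $\hat M_a$ of an $N^{-1/2}$-net in operator norm, and let $U_2=(\hat M_a)_a$. Then
$$H(U_2)\le dT^2\log(1+2\kappa\sqrt N), \tag{10}$$
$$\Big\|\sum_aB_a\otimes(M_a-\hat M_a)\Big\|_F^2=N\sum_a\|M_a-\hat M_a\|_F^2\le dT. \tag{11}$$

*Step 3: The private parts.* Condition on $X$, and put $a_k=\mu\delta_k$ and $p_k=\min\{1,a_k\ell_k\}$. Keep user $k$ with probability $p_k$, independently across users. Users with $p_k=0$ contribute nothing to the last sum in (9), and we omit them from the matrix sums below.

For $p_k>0$, let $v_k=\sqrt{a_k/p_k}\,u_k$, so that $\|v_k\|^2=\max\{1,a_k\ell_k\}$. If user $k$ is kept, let $Z_k$ be the random matrix that Lemma 4 gives for $v_k$. Otherwise let $Z_k=0$. All roundings are independent. Then
$$\mathbb EZ_k=a_ku_ku_k^{\mathsf H},\qquad\mathbb E\|Z_k-\mathbb EZ_k\|_F^2\le p_k(1-p_k)\|v_k\|^4+2p_k\le3p_k,$$
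where the last step uses $\|v_k\|=1$ whenever $p_k<1$. By independence,
$$\mathbb E\Big\|\sum_kD_k\otimes\big(a_k^{-1}Z_k-u_ku_k^{\mathsf H}\big)\Big\|_F^2\le\frac{3N}{\mu^2}\sum_kp_k. \tag{12}$$

Let $U_3$ record which users are kept and, for each of them, $\nu_k=\lceil\|v_k\|\rceil$ and $Z_k$. Its entropy is at most the expected code length under any fixed probability assignment. We use the following one, independently for each user:

- The user is kept with probability $\theta$.
- For a kept user, the value $\nu$ has probability $1/(\nu(\nu+1))$.
- Given $\nu$, the matrix is uniform on the set of Lemma 4.

Given $X$, the expected length for user $k$ is at most
$$2\theta+p_k\log\frac1\theta+cT\,p_k\log(2\nu_k).$$
If $a_k\ell_k\le1$, then $\nu_k=1$ and $p_k=a_k\ell_k$. Otherwise $p_k=1$ and $\nu_k\le2\sqrt{a_k\ell_k}$. In both cases, $p_k$ and $p_k\log(2\nu_k)$ are at most $c\log(1+a_k\ell_k)$. Averaging over $X$ gives
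$$H(U_3)\le2\theta K+\mathbb E\sum_k\Big[p_k\log\frac1\theta+cT\log(1+a_k\ell_k)\Big]. \tag{13}$$

*Step 4: The reference distribution.* The description $U$ determines
$$\Sigma'=I_N\otimes\hat S^{-1}+\sum_aB_a\otimes\hat M_a+\sum_ka_k^{-1}D_k\otimes Z_k .$$
Let $\hat\Sigma$ be the point of $\mathcal K$ nearest to $\Sigma'$ in Frobenius norm. Since $\Sigma\in\mathcal K$, we have $\|\Sigma-\hat\Sigma\|_F\le\|\Sigma-\Sigma'\|_F$. Given $X$, the error in (11) is deterministic and the error in (12) has zero mean. Therefore
$$\mathbb E\big[\|\Sigma-\hat\Sigma\|_F^2\mid X\big]\le dT+\frac{3N}{\mu^2}\sum_kp_k .$$

Let $\mathsf Q_U$ be the law of $(I_N\otimes\hat S^{1/2})\xi$, where $\xi\sim\mathcal{CN}(0,\hat\Sigma)$. Divergence is unchanged by an invertible linear map, so Lemma 1 yields
$$I(X;Y)\le H(U_1)+H(U_2)+H(U_3)+8\kappa\Big(dT+\frac{3N}{\mu^2}\,\mathbb E\sum_kp_k\Big).$$
Substitute (8), (10) and (13), and use $p_k\le c\log(1+a_k\ell_k)$ in the last term. Bounding the expectation over $X$ by the maximum over $\ell$ gives (6). ∎

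## Appendix B: Proof of Theorem 2

In this appendix, constants may depend on $\kappa$ and, in the lower bounds, on $\sigma$. Put $\Lambda=\log^+(K/\sqrt N)$, and call the three terms of (7) $F_1,F_2,F_3$. Concavity gives $F_1\ge\min\{K,\sqrt{NT}\}\log2$.

### A. Upper Bound

Let $T'=\max\{T,\Lambda\}$. Apply Proposition 2 with $\mathcal S=\{0\}$, $\mu=\sqrt{N/T'}$ and $\theta=e^{-T'}$. Using $\delta_k\le\kappa$, the inequality $\min\{1,x\}\le2\log(1+x)$, and concavity in $\ell$, we obtain
$$TC\le cT^2\log(2KPT)+2Ke^{-T'}+cT'K\log\Big(1+\frac{\kappa\mu T}K\Big).$$
The first term is at most $cTF_3$, because $2\le T\le K$. The second is at most $2\min\{K,\sqrt N\}\le cF_1$. If $T'=T$, the third is at most $cTF_1$. If $T'=\Lambda$, it is at most $c\Lambda\mu T=cTF_2$. This proves the first claim.

For the second claim, we attain $F_1$, $F_3$ and $F_2$ by separate schemes.

### B. Pilot Sharing

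Schedule users $1,\dots,m$ in order, where $m=\min\{K,\lceil\sqrt{NT}/6\rceil\}$. Then $T/6\le m\le\sqrt{NT}$.

A user has at most $(m-1)/G\le N/2$ predecessors in its group. Their span is independent of its own diagonal, which has covariance $\sigma^2I_N$. Hence $\mathbb E\Delta_i^2\ge\sigma^2/2$. Since $\Delta_i\le\kappa$, concavity gives
$$\log(1+\Delta_i^2x)\ge\frac{\Delta_i^2}{\kappa^2}\log(1+\kappa^2x),\qquad x\ge0 .$$
Proposition 1 now yields $\mathbb EC\ge cm\log(1+NT/m^2)$.

If $m=K$, this is at least $cF_1$, because $\sqrt{NT}/K\ge1$. Otherwise it is at least $c\sqrt{NT}\ge cF_1$.

### C. Orthogonal Pilots

Time-share among $\lfloor K/G\rfloor$ disjoint sets of $G$ users. An active user may then spend power $\rho=P\lfloor K/G\rfloor\ge KP/T$. Each active user sends a pilot of energy $G\rho$ in its own slot, followed by $\mathcal{CN}(0,\rho)$ data in the last $T-G$ slots.

The minimum mean-square error estimates $\bar h_k$ are independent Gaussian vectors. By (1) and $G\rho\ge1$, their covariances are at least $I/2$. The error covariances are at most $I/(G\rho)$. In a data slot, noise and estimation errors together therefore have covariance at most $2I$.

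Let $e_k$ be the Euclidean distance of $\bar h_k$ from the span of the earlier estimates. Lemma 5 and successive Schur complements give
$$C\ge\frac12\,\mathbb E\log\det\Big(I+\frac\rho2\bar H^{\mathsf H}\bar H\Big)\ge\frac12\sum_{k=1}^G\mathbb E\log\Big(1+\frac\rho2e_k^2\Big).$$
Given the earlier estimates, $2e_k^2$ stochastically dominates a sum of $\lceil N/2\rceil$ independent unit exponentials. Thus $e_k^2\ge N/8$ with probability at least $\frac12$. Since $N\rho\ge KP$, we obtain $C\ge cF_3$ for every family.

### D. Sparse Activity

Let $\varepsilon\in(0,1)$ be a constant to be chosen below. If $\Lambda<5$, then $F_2\le cF_1$. If $\Lambda>\varepsilon^2N$, then $F_2\le\Lambda/\varepsilon\le cF_3$. We may therefore assume $5\le\Lambda\le\varepsilon^2N$. Put
$$m=\varepsilon\sqrt{N/\Lambda}\ge1,\qquad p=m/K\le e^{-\Lambda}.$$

In every slot, each user independently sends $1$ with probability $p$ and $0$ otherwise. Consider one slot, with output $y\in\mathbb C^N$ and with user 1 sending $x$. Independence of the inputs and symmetry among the users give
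$$\mathbb EC\ge K\,I(x;y,R_1,\dots,R_K). \tag{14}$$
From now on, probabilities include the random matrices.

The number of other active users is binomial with mean at most $m$. Hence $\mathbb E[|y_j|^4\mid x]\le c_1m^2$, where $c_1$ depends only on $\kappa$. Let $\bar r=\mathbb Er_{11}$ and
$$z=\sum_{j=1}^N(r_{1j}-\bar r)|y_j|^2 .$$
Set $\hat x=1$ if both $\sum_j|y_j|^4\le4c_1Nm^2$ and $z\ge\sigma^2N/2$ hold. Otherwise set $\hat x=0$. Choose $\varepsilon$ so that $8\kappa^2c_1\varepsilon^2\le\sigma^4$.

If $x=0$, then $y$ is independent of $R_1$. Hoeffding's inequality, applied conditionally on $y$, gives
$$\Pr(\hat x=1\mid x=0)\le\exp\Big(-\frac{\sigma^4N}{8\kappa^2c_1m^2}\Big)\le e^{-\Lambda}.$$

If $x=1$, the first condition fails with probability at most $\frac14$, by Markov's inequality. Given the set of active users, the terms of $z$ are independent and each has mean $\sigma^2$. Thus $\mathbb Ez=\sigma^2N$ and $\operatorname{Var}z\le\kappa^2c_1Nm^2$. By Chebyshev's inequality, the second condition fails with probability at most $1/(2\Lambda)\le\frac14$.

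It follows that $q_1=\Pr(\hat x=1\mid x=1)\ge\frac12$, whereas $q=\Pr(\hat x=1)\le2e^{-\Lambda}$. Therefore
$$I(x;\hat x)\ge p\,D\big(\mathrm{Ber}(q_1)\,\|\,\mathrm{Ber}(q)\big)\ge p\Big(\frac12\log\frac1q-\log2\Big)\ge\frac{p\Lambda}4 .$$
By (14), $\mathbb EC\ge m\Lambda/4=\varepsilon F_2/4$.

The three schemes together give $\mathbb EC\ge c\max\{F_1,F_2,F_3\}\ge cF/3$. ∎
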